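\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bM{\mathbb{M}}
\def\bL{\mathbb{L}}
\def\bH{\mathbb{H}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\dv}{div}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Parabolic systems with measurable coefficients]{$L_p$-estimates for parabolic systems with arbitrary measurable coefficients: a change of density}
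\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider parabolic systems in divergence form, with a half-time derivative on the right-hand side, whose coefficients are only measurable in all variables. The $L_p$-estimates for such systems can fail for any given $p\neq2$. We prove that a change of density restores them. For every uniformly elliptic coefficient field there is one weight $w$, with $w^2\in A_1$, such that the system is uniquely solvable in $L_p(w^{2-p})$ for all $p\in(1,\infty)$. The constants depend only on $p$, the dimensions, and the ellipticity. The same weight gives a pointwise gradient bound for all local solutions at all scales and a weak type $(1,1)$ estimate. Consequently, the unweighted estimates hold for all $p$ outside a set of arbitrarily small measure that does not depend on the data. We also characterize the unweighted estimates in terms of such weights, and treat the Dirichlet and conormal problems on arbitrary bounded Lipschitz domains.
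\end{abstract}

\maketitle

\section{Introduction}

We study the parabolic system
\begin{equation}\label{main}
u_t-\dv(aDu)+\lambda u=D_t^{1/2}h+\dv g+f
\end{equation}
in $\bR\times\bR^d$, where $a=a(t,x)$ is bounded, measurable, and uniformly elliptic. Nothing else is assumed about $a$. The basic estimate of the $L_p$ theory for \eqref{main} is
\begin{equation}\label{unw}
\|U\|_{L_p}\le N\|F\|_{L_p},
\end{equation}
where
\[
U=(D_t^{1/2}u,Du,\sqrt\lambda\,u),\qquad F=(h,g,\lambda^{-1/2}f).
\]
In this generality \eqref{unw} is false. We show that every $a$ nevertheless admits a weight $w$ for which
\begin{equation}\label{west}
\int_{\bR^{d+1}}\Big|\frac Uw\Big|^p\,w^2\,dx\,dt\le N\int_{\bR^{d+1}}\Big|\frac Fw\Big|^p\,w^2\,dx\,dt\quad\text{for all }p\in(1,\infty).
\end{equation}
The weight is independent of $p$, $\lambda$, and $F$. For $p=2$ it cancels, and \eqref{west} is the usual $L_2$-estimate. Thus the $L_2$ solution operator, conjugated by the isometry $F\mapsto F/w$ of $L_2$ onto $L_2(w^2)$, is bounded on every $L_p(w^2)$, $1<p<\infty$.

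For $p=2$, the estimate \eqref{unw} is due to Kaplan \cite{Kap}. It persists for $p$ close to $2$; see \cite{Mey,GS,ABES}. Results for all $p$ have required some structure of the coefficients. Krylov \cite{Kr07} treated coefficients that are measurable in $t$ and VMO in $x$. Dong and Kim \cite{DK11,DK18} allowed measurability in a spatial direction and included Muckenhoupt weights. The terms $D_t^{1/2}u$ and $D_t^{1/2}h$ were brought into this theory by Jung and Kim \cite{JK}, who proved \eqref{unw} for all $p$ and large $\lambda$ when $a$ is measurable in either $t$ or $x_1$ and has small mean oscillation in the other variables. Dong, Jung, and Kim \cite{DJK} used that result for the conormal problem on Reifenberg flat domains.

As pointed out in \cite{JK}, measurability in both $t$ and $x_1$ is already too much for \eqref{unw}. Krylov \cite{Kr16} gave counterexamples in one space dimension for $p\notin[3/2,3]$, and Dong and Li \cite{DL} recently did so for every $p\ne2$. The failure need not be localized: there are elliptic equations with a solution whose gradient is in $L_p$ on no ball \cite{AFS}. For general measurable coefficients, the weighted and sparse bounds provided by the methods of \cite{AM,SWW} stay within the range of exponents of the unweighted theory.

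The precedents for \eqref{west} that we know are planar. Astala, Iwaniec, and Saksman \cite{AIS} reduce the inhomogeneous Beltrami equation to estimates for the Beurling transform, weighted by powers of the Jacobian of a quasiconformal map; see also \cite{AN}. There, all solutions factor through a single one. No such factorization is available in higher dimensions or for systems. For equations in non-divergence form, a weight depending on the coefficients appears in Escauriaza's bounds for fundamental solutions \cite{Esc}. To our knowledge, \eqref{west} is new even for scalar equations with $h=0$.

The main step is a Lipschitz estimate relative to $w$. On every parabolic cylinder $Q$, every solution of the homogeneous system with $\lambda=0$ in $2Q$ satisfies
\[
|Dv|\le N\,w\,\frac{\int_{2Q}|Dv|}{\int_{2Q}w}\quad\text{a.e. in }Q.
\]
So one function accounts for the singularities of all solutions at all scales. Nothing is lost in this description: for $p>2$, the estimate \eqref{unw} holds exactly when such a weight can be found with $w^p\in A_1$ (Theorem \ref{char}). A weight can also absorb the singularities created by a boundary. We obtain \eqref{west} on every bounded Lipschitz domain (Theorem \ref{dom}), where the unweighted theory has a restricted range even for the Laplacian \cite{JeK}.

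The proof rests on the fact that an arbitrary coefficient field behaves like a homogenized medium on most dyadic cylinders. To show this, we project constant matrices orthogonally onto the space of gradients of solutions in each cylinder. These spaces increase under subdivision. Hence the cylinders at which the projections change appreciably satisfy a packing condition. On the other cylinders the projections serve as corrected linear functions, and they yield a Lipschitz estimate across any number of scales. It follows that a maximal operator built from all local solutions is bounded, and we obtain $w$ by iterating this operator.

Several of the tools are borrowed. Monotone quantities on cubes are central in quantitative stochastic homogenization \cite{AKM,ABM}, and our stopping time is a corona construction in the sense of \cite{DS}. The improvement of flatness is the compactness method of Avellaneda and Lin \cite{AL}, with the limit identified as in \cite{MT} and the excess measured against exact solutions as in \cite{GNO}. The low-rank approximability of spaces of solutions is known from \cite{BH}. The iteration is that of Rubio de Francia \cite{RdF}. The half-time derivatives are handled by comparison with the heat operator, as in \cite{JK,DJK}.

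Section \ref{s2} contains the statements, and Section \ref{s3} some preliminary lemmas. We prove the packing estimates in Section \ref{s4} and the Lipschitz estimates in Section \ref{s5}. The three theorems are proved in Sections \ref{s6}, \ref{s7}, and \ref{s8}.

\section{Notation and main results}\label{s2}

Let $d,m\ge1$ and $\bM=\bR^{m\times d}$. The unknown $u$ takes values in $\bR^m$, and its spatial gradient $Du$ takes values in $\bM$. For $X=(t,x)\in\bR^{d+1}$, the coefficient $a(X)$ is a linear map of $\bM$, measurable in $X$, such that
\begin{equation}\label{ell}
a(X)\xi\cdot\xi\ge\delta|\xi|^2,\qquad |a(X)\xi|\le\delta^{-1}|\xi|\qquad(\xi\in\bM)
\end{equation}
for some $\delta\in(0,1]$. Complex systems are included by separating real and imaginary parts. We set
\[
\cP_\lambda u=u_t-\dv(aDu)+\lambda u,\qquad \cP^*_\lambda u=-u_t-\dv(a^TDu)+\lambda u.
\]

A \emph{cylinder} is a set $Q=Q_r(X)=(t-r^2,t+r^2)\times(x+(-r,r)^d)$. We write $r_Q=r$, $\kappa Q=Q_{\kappa r}(X)$, and $Q_r=Q_r(0)$. The \emph{dyadic cylinders of generation} $n\in\bZ$ are the translates of $(0,2\cdot4^{-n})\times(0,2\cdot2^{-n})^d$ by the lattice $2\cdot4^{-n}\bZ\times(2\cdot2^{-n}\bZ)^d$. Partitions are understood up to null sets. If $S\subset Q$ are dyadic, then $2S\subset2Q$. For averages we write
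\[
(f)_\cD=\frac1{|\cD|}\int_\cD f\,dX,\qquad \av{f}{p,\cD}=(|f|^p)_\cD^{1/p}.
\]
A \emph{solution in a cylinder} $Q$ is a distributional solution $v$ with $v,Dv\in L_2(Q)$.

A \emph{weight} is a locally integrable function that is positive a.e. Let $\cM$ be the strong maximal operator, taken over all rectangles in $\bR^{d+1}$ with sides parallel to the axes. The Muckenhoupt classes $A_p$ are also taken with respect to these rectangles. In particular, $[\omega]_{A_1}$ is the least $K$ such that $\cM\omega\le K\omega$ a.e. The operator $\cM$ is bounded on $L_p(\omega)$ for $\omega\in A_p$, $1<p<\infty$.

Let $w^2\in A_1$ and $1<p<\infty$. We denote by $\bL_p$ the space with norm
\[
\|f\|_{\bL_p}=\Big(\int_{\bR^{d+1}}|f|^pw^{2-p}\,dX\Big)^{1/p}.
\]
Its dual under the pairing $\int f\cdot g\,dX$ is $\bL_{p'}$. We have $w^{2-p}\in A_p$, with a constant depending only on $p$ and $[w^2]_{A_1}$. Indeed, $w^{2-p}\in A_1$ for $p\le2$ by Jensen's inequality, and the case $p>2$ follows by duality.

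As in \cite{JK}, $D_t^{1/2}$ is the Fourier multiplier $-|\tau|^{1/2}$ in time. If $\varphi\in C_0^\infty$, then $D_t^{1/2}\varphi$ has bounded support in $x$ and is $O((1+|t|)^{-3/2})$. It is therefore bounded by a multiple of $\cM1_{Q_1}\in\bL_{p'}$. Hence $D_t^{1/2}h$ is a well-defined distribution for $h\in\bL_p$. We set
\[
\bH_p=\{u:\ u,\ Du,\ D_t^{1/2}u\in\bL_p\}.
\]
A function $u\in\bH_p$ solves \eqref{main} if
\begin{equation}\label{weak}
\int(-u\cdot\varphi_t+aDu\cdot D\varphi+\lambda u\cdot\varphi)\,dX=\int(h\cdot D_t^{1/2}\varphi-g\cdot D\varphi+f\cdot\varphi)\,dX
\end{equation}
for all $\varphi\in C_0^\infty(\bR^{d+1})$. The space $\bH_2$ does not depend on $w$. For $\lambda>0$ and $F\in L_2$ there is a unique solution in $\bH_2$ \cite{Kap,ABES}, which we call the \emph{$L_2$-solution}.

\begin{definition}
A weight $w$ \emph{controls} $\cP$ with constant $K$ if, for every $\lambda\ge0$, every cylinder $Q$, and every solution of $\cP_\lambda v=0$ in $2Q$, the function $V=(Dv,\sqrt\lambda\,v)$ satisfies
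\begin{equation}\label{control}
|V|\le K\,w\,\frac{(|V|)_{2Q}}{(w)_{2Q}}\quad\text{a.e. in }Q.
\end{equation}
Control of $\cP^*$ is defined in the same way.
\end{definition}

Here is the main result.

\begin{theorem}\label{thm}
There are $q_0>2$ and $K$, depending only on $d,m,\delta$, with the following property. Let $a$ satisfy \eqref{ell}, and let $\phi\in L_{q_0}(\bR^{d+1})$ be nonzero. Then there is a weight $w$ such that
\[
w\ge|\phi|,\qquad \|w\|_{L_{q_0}}\le2\|\phi\|_{L_{q_0}},\qquad [w^2]_{A_1}\le K,
\]
and the following hold.
\begin{enumerate}
\item[(i)] The weight $w$ controls $\cP$ and $\cP^*$ with constant $K$.
\item[(ii)] For every $p\in(1,\infty)$, $\lambda>0$, and $h,g,f\in\bL_p$, the system \eqref{main} has a unique solution $u\in\bH_p$, and
\begin{equation}\label{mainest}
\|U\|_{\bL_p}\le N(d,m,\delta,p)\|F\|_{\bL_p}.
\end{equation}
If also $F\in L_2$, then $u$ is the $L_2$-solution. The estimate \eqref{mainest} holds as well for solutions $u\in\bH_p$ with $\lambda=0$ and $f=0$.
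\item[(iii)] If $\lambda>0$, $h=0$, and $g,f\in L_2$, then the $L_2$-solution satisfies, for all $s>0$,
\[
\int_{\{|Du|+\sqrt\lambda|u|>sw\}}w^2\,dX\le\frac Ks\int_{\bR^{d+1}}|F|\,w\,dX.
\]
\end{enumerate}
\end{theorem}

The next statement involves no weight.

\begin{corollary}\label{lusin}
Let $a$ satisfy \eqref{ell}, let $\cD\subset\bR^{d+1}$ have finite positive measure, and let $\gamma\in(0,1)$. There is a set $\cG\subset\cD$ with $|\cD\setminus\cG|\le\gamma|\cD|$ such that, for all $\lambda>0$ and $F\in L_2$, the $L_2$-solution satisfies
\begin{align*}
\|U\|_{L_p(\cG)}&\le N\gamma^{-(1-2/p)/q_0}\|F\|_{L_p}&&\text{if }2\le p<\infty\text{ and }F=0\text{ outside }\cD,\\
\|U\|_{L_p(\cD)}&\le N\gamma^{-(2/p-1)/q_0}\|F\|_{L_p}&&\text{if }1<p\le2\text{ and }F=0\text{ outside }\cG,
\end{align*}
where $N=N(d,m,\delta,p)$.
\end{corollary}

The controlling weights also determine the unweighted range of a given operator.

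\begin{theorem}\label{char}
Let $a$ satisfy \eqref{ell} and $q\in(2,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is $N$ such that the $L_2$-solution satisfies $\|U\|_{L_q}\le N\|F\|_{L_q}$ for all $\lambda>0$ and $F\in L_2\cap L_q$.
\item[(b)] Some weight $w$ with $w^q\in A_1$ controls $\cP$.
\end{enumerate}
For $q\in(1,2)$, {\rm(a)} holds if and only if some weight $w$ with $w^{q'}\in A_1$ controls $\cP^*$.
\end{theorem}

Finally, let $\Omega\subset\bR^d$ be a Lipschitz domain and $\cQ=\bR\times\Omega$. We define $\bL_p(\cQ)$ and $\bH_p(\cQ)$ as above, with integrals over $\cQ$. A solution of the \emph{conormal problem} satisfies \eqref{weak}, integrated over $\cQ$, for all $\varphi\in C_0^\infty(\bR^{d+1})$. A solution of the \emph{Dirichlet problem} satisfies it for $\varphi\in C_0^\infty(\cQ)$, and $u(t,\cdot)$ has zero trace on $\partial\Omega$ for a.e. $t$.

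\begin{theorem}\label{dom}
Let $\Omega$ be a bounded Lipschitz domain, and let $a$ satisfy \eqref{ell}. There is a weight $w$ on $\cQ$ with the following property. For every $p\in(1,\infty)$ there are positive $\lambda_0$ and $N$, depending only on $d,m,\delta,p,\Omega$, such that for $\lambda\ge\lambda_0$ and $h,g,f\in\bL_p(\cQ)$, the Dirichlet problem and the conormal problem for \eqref{main} each have a unique solution $u\in\bH_p(\cQ)$, and $\|U\|_{\bL_p(\cQ)}\le N\|F\|_{\bL_p(\cQ)}$.
\end{theorem}

\begin{remark}
The weight has to depend on $a$. Suppose that one weight gave \eqref{mainest} for all $a$ satisfying \eqref{ell}. Rescale $a$, $\lambda$, and bounded compactly supported data toward a Lebesgue point of $w^{2-p}$. Fatou's lemma then gives \eqref{unw} for all such $a$ and all $p$, contrary to the examples quoted above.
\end{remark}

\section{Auxiliary results}\label{s3}

Unless another dependence is indicated, $N$ depends only on $d,m,\delta$. A solution of $\cP_0v=0$ in $Q_\rho$ satisfies the Caccioppoli and Poincar\'e inequalities
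\begin{align}
\|Dv\|_{L_2(Q_r)}&\le N(\rho-r)^{-1}\|v-c\|_{L_2(Q_\rho)}\qquad(r<\rho,\ c\in\bR^m),\label{cacc}\\
\|v-(v)_{Q_\rho}\|_{L_2(Q_\rho)}&\le N\rho\|Dv\|_{L_2(Q_\rho)}.\label{poin}
\end{align}
By \eqref{poin}, the space
\[
\cB(Q)=\{Dv:\ v\text{ is a solution of }\cP_0v=0\text{ in }Q\}
\]
is closed in $L_2(Q;\bM)$, and $Dv$ determines $v$ up to a constant. A cylinder $Q$ can be partitioned into $n^{d+2}$ cylinders of radius $r_Q/n$. Applying \eqref{poin} on each of them shows that a sequence of solutions with zero mean and with gradients bounded in $L_2(Q)$ is precompact in $L_2(Q)$. Here the coefficients may vary along the sequence, subject to \eqref{ell}.

For $q>2$, we say that $\cP_0$ satisfies $(R_q)$ with constant $K$ if
\[
\av{Dv}{q,Q}\le K\av{Dv}{2,2Q}\quad\text{for all cylinders }Q\text{ and all }Dv\in\cB(2Q).
\]
We use three standard facts. First, $(R_q)$ always holds for some $q>2$ and $K$ depending only on $d,m,\delta$ \cite{GS}. Second, $(R_q)$ implies $(R_{q_1})$ for some $q_1>q$, by the parabolic Gehring lemma \cite{GS}. Third, $\av{Dv}{2,2Q}$ may be replaced in $(R_q)$ by $(|Dv|)_{2Q}$, at the cost of a larger constant (see \cite{IN}).

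To include $\lambda$, we use Agmon's device of adding a spatial variable $y\in\bR$. The operator $\widetilde\cP_0=\cP_0-\partial_y^2$ satisfies \eqref{ell} in $d+1$ space dimensions. We fix $q_0=q_0(d,m,\delta)>2$ such that every operator of this form satisfies $(R_{q_0})$ with a constant $N$. If $\cP_\lambda v=0$, then $z_1=v\cos(\sqrt\lambda y)$ and $z_2=v\sin(\sqrt\lambda y)$ satisfy
\begin{equation}\label{agmon}
\widetilde\cP_0z_i=0,\qquad |D_{x,y}z_1|^2+|D_{x,y}z_2|^2=|V|^2,\quad\text{where }V=(Dv,\sqrt\lambda\,v).
\end{equation}
In particular, for all $\lambda\geq 0$ and all solutions of $\cP_\lambda v=0$ in $2Q$,
\begin{equation}\label{L1}
\av{V}{2,Q}\le N(|V|)_{2Q}.
\end{equation}

The first lemma gives a common majorant for all solutions at a single scale.

\begin{lemma}\label{one}
Suppose that $\cP_0$ satisfies $(R_q)$ with constant $K$. For every cylinder $Q$ there is a function $W_Q\ge0$ with $\av{W_Q}{q,Q}\le N(d,m,\delta,q,K)$ such that every $Dv\in\cB(2Q)$ satisfies
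\[
|Dv|\le W_Q\av{Dv}{2,2Q}\quad\text{a.e. in }Q.
\]
\end{lemma}

\begin{proof}
By translation and scaling, let $Q=Q_1$. For $1\le r<\rho\le2$, consider the restriction map $\cB(Q_\rho)\to\cB(Q_r)$. Normalize $v$ by $(v)_{Q_\rho}=0$, and partition $Q_\rho$ into $n^{d+2}$ cylinders of radius $\rho/n$. The gradients of those $v$ that have zero mean on each piece form a subspace of codimension at most $mn^{d+2}$. By \eqref{cacc} and \eqref{poin}, the restriction map has norm at most $N/(n(\rho-r))$ on this subspace. Its singular values therefore satisfy
\[
s_j\le N(\rho-r)^{-1}j^{-1/(d+2)}.
\]
The restriction $\cB(Q_2)\to\cB(Q_{3/2})$ is a product of $d+2$ such maps with equal gaps $\rho-r$. Since $s_{i+j-1}(T_1T_2)\le s_i(T_1)s_j(T_2)$, its singular values are at most $N/j$. So it is a Hilbert--Schmidt operator, and an orthonormal basis $\{Dv_j\}$ of $\cB(Q_2)$ satisfies $\sum_j\|Dv_j\|_{L_2(Q_{3/2})}^2\le N$.

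Set $W_Q=(|Q_2|\sum_j|Dv_j|^2)^{1/2}$. The pointwise bound follows by expanding $Dv$ in the basis and using the Cauchy--Schwarz inequality. By Minkowski's inequality in $L_{q/2}$, and by $(R_q)$ on a finite cover of $Q_1$,
\[
\|W_Q\|_{L_q(Q_1)}^2\le N\sum_j\|Dv_j\|_{L_q(Q_1)}^2\le N\sum_j\|Dv_j\|^2_{L_2(Q_{3/2})}\le N.\qedhere
\]
\end{proof}

\begin{lemma}\label{heat}
Let $1<p<\infty$, $\omega\in A_p$, $\lambda>0$, and $F\in L_2\cap L_p(\omega)$. If $a=I$, then the $L_2$-solution of \eqref{main} satisfies $\|U\|_{L_p(\omega)}\le N\|F\|_{L_p(\omega)}$, where $N$ depends only on $d,m,p$, and a bound for $[\omega]_{A_p}$.
\end{lemma}

\begin{proof}
Up to factors of modulus one, the entries of the map $F\mapsto U$ are the Fourier multipliers
\[
\sigma(\tau,\xi)=\frac{\sigma_1\sigma_2}{i\tau+|\xi|^2+\lambda},\qquad \sigma_1,\sigma_2\in\{|\tau|^{1/2},\xi_1,\dots,\xi_d,\sqrt\lambda\}.
\]
With $\zeta=(\tau,\xi)$, they satisfy $|\zeta^\alpha\partial^\alpha\sigma(\zeta)|\le N(d)$ off the coordinate hyperplanes for all $\alpha\in\{0,1\}^{d+1}$. By the weighted Marcinkiewicz theorem of Kurtz \cite{Kur}, every such multiplier is bounded on $L_p(\omega)$ when $\omega$ satisfies the $A_p$ condition on rectangles.
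\end{proof}

The next lemma is a Calder\'on--Zygmund argument that needs no regularity of a kernel.

\begin{lemma}\label{CZ}
Let $d\mu=\omega\,dX$ for a weight $\omega$, and assume that $\mu(2Q)\le K\mu(Q)$ for all cylinders. Let $\cS$ be a linear operator on $L_2(\mu;\bR^n)$ of norm at most $K$. Suppose that, for every cylinder $Q$ and every $\psi\in L_2(\mu)$ vanishing in $2Q$,
\begin{equation}\label{CZh}
\|\cS^*\psi\|_{L_\infty(Q)}\le\frac K{\mu(2Q)}\int_{2Q}|\cS^*\psi|\,d\mu.
\end{equation}
Then $\mu\{|\cS\phi|>s\}\le N(d,K)s^{-1}\|\phi\|_{L_1(\mu)}$ for all $\phi\in L_1(\mu)\cap L_2(\mu)$ and $s>0$.
\end{lemma}

\begin{proof}
Let $Q^j$ be the maximal dyadic cylinders on which the $\mu$-average of $|\phi|$ exceeds $s$. By doubling, they exist and these averages are at most $Ns$. Moreover, $\sum_j\mu(Q^j)\le s^{-1}\|\phi\|_{L_1(\mu)}$, and $|\phi|\le s$ a.e. outside $\bigcup_jQ^j$.

Consider the subspace of $L_1(2Q^j,\mu)$ formed by the restrictions of the functions $\cS^*\psi$ with $\psi=0$ in $2Q^j$. By \eqref{CZh}, the functional $z\mapsto\int_{Q^j}\phi\cdot z\,d\mu$ has norm at most $Ns$ on it. The Hahn--Banach theorem gives $\beta_j$ with $|\beta_j|\le Ns1_{2Q^j}$ such that
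\[
\int(\phi1_{Q^j}-\beta_j)\cdot\cS^*\psi\,d\mu=0
\]
for all these $\psi$. This means that $\cS(\phi1_{Q^j}-\beta_j)=0$ outside $2Q^j$.

Let $M_\mu$ be the maximal operator over cylinders with respect to $\mu$. For $\psi\ge0$ we have $\sum_j\int_{2Q^j}\psi\,d\mu\le K\int_{\bigcup Q^j}M_\mu\psi\,d\mu$. By duality, $\|\sum_j1_{2Q^j}\|_{L_2(\mu)}^2\le N\sum_j\mu(Q^j)$. Hence the series in
\[
\phi_0=\phi-\sum_j(\phi1_{Q^j}-\beta_j)
\]
converges in $L_2(\mu)$, and $\|\phi_0\|_{L_2(\mu)}^2\le Ns\|\phi\|_{L_1(\mu)}$. Since $\cS\phi=\cS\phi_0$ outside $\bigcup_j2Q^j$, Chebyshev's inequality completes the proof.
\end{proof}

\section{Packing estimates}\label{s4}

For a dyadic cylinder $Q$, let $\Pi_Q$ be the orthogonal projection of $L_2(Q;\bM)$ onto $\cB(Q)$. Regarding $\xi\in\bM$ as a constant function, we define linear maps of $\bM$ by
\[
E_Q(X)\xi=(\Pi_Q\xi)(X),\qquad b_Q=(E_Q)_Q,\qquad c_Q=(aE_Q)_Q.
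\]
We measure them in the Hilbert--Schmidt norm. Then $\av{E_Q}{2,Q}\le\sqrt{md}$.

\begin{lemma}\label{nondeg}
We have $b_Q\xi\cdot\xi\ge\frac14\delta^4|\xi|^2$ for all $\xi\in\bM$.
\end{lemma}

\begin{proof}
Solve $\cP_0z=\dv(a\xi)$ in $Q$ with zero initial and lateral data, and put $v=\xi x+z$. Then $Dv\in\cB(Q)$ and $(Dv)_Q=\xi$. The energy inequality gives $\av{Dv}{2,Q}\le2\delta^{-2}|\xi|$. Hence
\[
|\xi|^2=(\xi\cdot Dv)_Q=(\Pi_Q\xi\cdot Dv)_Q\le2\delta^{-2}|\xi|\av{\Pi_Q\xi}{2,Q}.
\]
Since $b_Q\xi\cdot\xi=\av{\Pi_Q\xi}{2,Q}^2$, the lemma follows.
\end{proof}

Fix a dyadic cylinder $P$ and $\varepsilon\in(0,1]$. For dyadic $S\subset R$, set
\[
\Delta(R,S)=\av{E_R-E_S}{2,S}^2+|b_R-b_S|^2+|c_R-c_S|^2.
\]
The \emph{successors} of $R$ are the maximal dyadic $S\subset R$ with $\Delta(R,S)>\varepsilon^2$. Let $\cT$ be the smallest family that contains $P$ and the successors of each of its members.

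\begin{lemma}\label{pack}
We have $\sum_{R\in\cT}|R|\le N\varepsilon^{-2}|P|$.
\end{lemma}

\begin{proof}
Let $\cA_0,\cA_1,\dots$ be finite dyadic partitions of $P$, each refining the previous one. We claim that
\begin{equation}\label{incr}
\sum_j\sum_{R\in\cA_j}\ \sum_{S\in\cA_{j+1},\,S\subset R}\Delta(R,S)|S|\le N|P|.
\end{equation}
For $\phi\in L_\infty(P;\bM)$, put
\[
\phi_j=\sum_{R\in\cA_j}1_R\Pi_R\phi,\qquad \beta_j=\sum_{R\in\cA_j}\av{\Pi_R\phi}{2,R}^2\,1_R.
\]
The restriction of a solution is a solution, so the subspaces $\bigoplus_{R\in\cA_j}\cB(R)$ of $L_2(P;\bM)$ increase with $j$. The $\phi_j$ are the orthogonal projections of $\phi$ onto them. Therefore,
\begin{equation}\label{orth}
\sum_j\int_P|\phi_{j+1}-\phi_j|^2\,dX\le\|\phi\|_{L_\infty}^2|P|.
\end{equation}
For the same reason, $\int_R(\beta_{j+1}-\beta_j)\,dX\ge0$ for $R\in\cA_j$. As $\beta_j$ is a nonnegative constant on $R$, we get $\int_P\beta_j(\beta_{j+1}-\beta_j)\,dX\ge0$. Hence
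\begin{equation}\label{subm}
\sum_j\int_P(\beta_{j+1}-\beta_j)^2\,dX\le\sum_j\int_P(\beta_{j+1}^2-\beta_j^2)\,dX\le\|\phi\|_{L_\infty}^4|P|.
\end{equation}
Taking constant $\phi$ in \eqref{orth} bounds the contribution of the first term of $\Delta$ to \eqref{incr}. Next, for $\xi,\eta\in\bM$,
\[
c_R\xi\cdot\eta=\big(\Pi_R\xi\cdot\Pi_R(a^T\eta)\big)_R
=\tfrac14\av{\Pi_R(\xi+a^T\eta)}{2,R}^2-\tfrac14\av{\Pi_R(\xi-a^T\eta)}{2,R}^2.
\]
The same identity holds for $b_R$ with $a$ replaced by $I$. Thus \eqref{subm}, with $\phi=\xi\pm a^T\eta$ and $\phi=\xi\pm\eta$, bounds the other two terms. This proves \eqref{incr}.

Now fix $n$ larger than the generation of $P$, and let $\cA_0=\{P\}$. To obtain $\cA_{j+1}$ from $\cA_j$, keep the members of generation $n$. Replace every other member by its successors of generation at most $n$, together with the cylinders of generation $n$ that fill up the rest of it. Each $S\in\cT\setminus\{P\}$ of generation at most $n$ then occurs in \eqref{incr} with $\Delta(R,S)>\varepsilon^2$. Letting $n\to\infty$ proves the lemma.
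\end{proof}

Fix also an integer $k\ge1$. We call a dyadic cylinder $Q\subset P$ \emph{bad} if $2Q$ meets $\partial R$ for some $R\in\cT$ with $r_R\ge2^{-k}r_Q$. Otherwise $Q$ is \emph{good}. Let $R(Q)$ be the smallest member of $\cT$ that contains $Q$. Note that $2Q$ is partitioned by dyadic cylinders of radius $2^{-k}r_Q$.

\begin{lemma}\label{good}
We have
\begin{equation}\label{badsum}
\sum_{Q\ \mathrm{bad}}|Q|\le N(d,m,\delta,k,\varepsilon)|P|.
\end{equation}
If $Q$ is good and $R=R(Q)$, then $2Q\subset R$. Moreover, $E=E_Rb_R^{-1}$ and $\bar a=c_Rb_R^{-1}$ satisfy
\begin{equation}\label{flat}
\av{E}{2,S}\le N_0,\qquad |(E)_S-I|+|(aE)_S-\bar a|\le N_0\varepsilon
\end{equation}
for all dyadic $S\subset2Q$ with $r_S=2^{-k}r_Q$, where $N_0=N_0(d,m,\delta)$.
\end{lemma}

\begin{proof}
Fix $R\in\cT$. Consider the dyadic $Q$ with $r_Q=2^{-i}r_R$ for which $2Q$ meets $\partial R$. Their total measure is at most $N(d)2^{-i}|R|$ if $i\ge0$, and at most $N(d,k)|R|$ if $-k\le i<0$. Summing over $i$ and $R$, we obtain \eqref{badsum} from Lemma \ref{pack}.

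Let $Q$ be good. Since $2Q$ is connected, it lies in every $R'\in\cT$ with $r_{R'}\ge2^{-k}r_Q$ that it meets. In particular, $2Q\subset R$. Suppose that a cylinder $S$ as in the statement had $\Delta(R,S)>\varepsilon^2$. It would lie in a successor $R'$ of $R$, and so $Q\subset R'$. This contradicts the minimality of $R$. Hence $\Delta(R,S)\le\varepsilon^2$, and
\begin{gather*}
\av{E_R}{2,S}\le\sqrt{md}+1,\qquad |(E_R)_S-b_R|\le2\varepsilon,\\
|(aE_R)_S-c_R|\le(1+\delta^{-1})\varepsilon.
\end{gather*}
Now \eqref{flat} follows from Lemma \ref{nondeg}.
\end{proof}

\section{Lipschitz estimates: measurable coefficients}\label{s5}

We first show that \eqref{flat} implies an improvement of flatness.

\begin{lemma}\label{step}
There are $\theta\in\{2^{-4},2^{-5},\dots\}$, $\varepsilon\in(0,1]$, $k\ge1$, and $N_1$, depending only on $d,m,\delta$, with the following property. Let $Q'\subset Q$ be dyadic, with $r_{Q'}=\theta r_Q$. Let $E$ be a field of linear maps of $\bM$ such that $E\xi\in\cB(2Q)$ for all $\xi\in\bM$. Assume that \eqref{flat} holds, with a constant $\bar a$, for all dyadic $S\subset 2Q$ of radius $2^{-k}r_Q$. Then for every $Dv\in\cB(2Q)$ there is $\xi\in\bM$ such that
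\[
|\xi|\le N_1\av{Dv}{2,2Q},\qquad \av{Dv-E\xi}{2,2Q'}\le\tfrac12\av{Dv}{2,2Q}.
\]
\end{lemma}

\begin{proof}
By translation and scaling, let $Q=Q_1$. The constants $N_1$ and $\theta$ are specified at the end. Suppose that the assertion fails with $k=n$ and $\varepsilon=1/n$ for every $n$. Let $a_n,E_n,\bar a_n,v_n$ be counterexamples, normalized by $\av{Dv_n}{2,Q_2}=1$ and $(v_n)_{Q_2}=0$. After passing to a subsequence, $Q'$ is fixed, $\bar a_n\to\bar a$, and $v_n\to v$ in $L_2(Q_2)$. We may also assume that, weakly in $L_2(Q_2)$,
\[
Dv_n\rightharpoonup Dv,\qquad a_nDv_n\rightharpoonup J,\qquad E_n\rightharpoonup I,\qquad a_nE_n\rightharpoonup\bar a.
\]
The last two limits follow from \eqref{flat}.

Let $z_n$ be any solutions of $\partial_tz_n=\dv(a_nDz_n)$ in $Q_2$, with zero mean, such that $Dz_n\rightharpoonup Z$ and $a_nDz_n\rightharpoonup G$. Along a subsequence, $z_n\to z$ in $L_2(Q_2)$, with $Dz=Z$ and $z_t=\dv G$. For $0\le\eta\in C_0^\infty(Q_2)$, the energy identity reads
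\[
\int\eta\,G\cdot Dz\,dX=\frac12\int\eta_t|z|^2\,dX-\int G\cdot(z\otimes D\eta)\,dX.
\]
The same identity holds for the pairs $(z_n,a_nDz_n)$, and its right-hand side passes to the limit. Thus $\int\eta\,a_nDz_n\cdot Dz_n\,dX\to\int\eta\,G\cdot Z\,dX$. By \eqref{ell} and weak lower semicontinuity, $G\cdot Z\ge\delta|Z|^2$ and $G\cdot Z\ge\delta^3|G|^2$ a.e. In particular,
\begin{equation}\label{limit}
G\cdot Z\ge\delta|Z|^2,\qquad |G|\le\delta^{-3}|Z|\quad\text{a.e.}
\end{equation}

With $Dz_n=E_n\xi$, \eqref{limit} shows that $\bar a$ satisfies \eqref{ell} with $\delta^3$ in place of $\delta$. With $Dz_n=Dv_n-E_n\xi$, it gives $|J-\bar a\xi|\le\delta^{-3}|Dv-\xi|$. Outside one null set this holds for all rational $\xi$, and hence for all $\xi$. So $J=\bar aDv$, and $v$ solves the system $v_t=\dv(\bar aDv)$, which has constant coefficients. Consequently,
\[
|Dv|+|D^2v|+|v_t|\le N_1(d,m,\delta)\quad\text{in }Q_{3/2}.
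\]

Let $\xi$ be the value of $Dv$ at the center of $Q'$, so that $|\xi|\le N_1$. Take $Dz_n=Dv_n-E_n\xi$. The limit $z$ satisfies $Dz=Dv-\xi$ and $z_t=v_t$. Its oscillation on $4Q'\subset Q_{3/2}$ is therefore at most $N\theta^2$. By \eqref{cacc} and the strong convergence of $z_n$,
\[
\limsup_{n\to\infty}\av{Dv_n-E_n\xi}{2,2Q'}\le N_2(d,m,\delta)\,\theta.
\]
If $\theta$ is chosen so that $N_2\theta<1/2$, this is a contradiction.
\end{proof}

From now on, good and bad cylinders are defined with the $k$ and $\varepsilon$ of Lemma \ref{step}. In the next lemma the same field $E$ serves at every scale, so no errors accumulate.

\begin{lemma}\label{chain}
Let $S\subset Q\subset P$ be dyadic, and assume that every dyadic $Q'$ with $S\subsetneq Q'\subset Q$ is good. Then every $Dv\in\cB(2Q)$ satisfies
\[
\av{Dv}{2,2S}\le N\av{Dv}{2,2Q}.
\]
\end{lemma}

\begin{proof}
We may assume that $\av{Dv}{2,2Q}=1$. Let $\ell\ge0$ be the largest integer with $\theta^\ell r_Q\ge r_S$. For $0\le j\le\ell$, let $Q^j\supset S$ be the dyadic cylinder of radius $\theta^jr_Q$. Since $2S\subset2Q^\ell$ and the two sets have comparable measures, it suffices to bound $\av{Dv}{2,2Q^\ell}$. We may assume that $\ell\ge1$.

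By Lemma \ref{good}, a good cylinder $Q'$ is not in $\cT$. So $R(Q')$ does not change when $Q'$ is replaced by its parent. It follows that $R(Q^j)=R(Q)$ for $j<\ell$, and Lemma \ref{good} provides one field $E$ for all these $Q^j$.

Put $v_0=v$. Given $Dv_j\in\cB(2Q)$ with $j<\ell$, apply Lemma \ref{step} to $Q^{j+1}\subset Q^j$ to obtain $\xi_j$. Set $Dv_{j+1}=Dv_j-E\xi_j$, which again belongs to $\cB(2Q)$. By induction, $\av{Dv_j}{2,2Q^j}\le2^{-j}$ and $|\xi_j|\le N_12^{-j}$. Finally,
\[
Dv=Dv_\ell+E\sum_{j<\ell}\xi_j,
\]
and $\av{E}{2,2Q^\ell}\le N\av{E}{2,2Q^{\ell-1}}\le N$ by \eqref{flat}.
\end{proof}

We can now replace the majorant of Lemma \ref{one} by one that works at all smaller scales.

\begin{proposition}\label{all}
Suppose that $\widetilde\cP_0$ satisfies $(R_q)$ with constant $K$. For every dyadic $P$ there is a function $\cW_P\ge0$ with
\[
\av{\cW_P}{q,P}\le N(d,m,\delta,q,K)
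\]
and the following property. For every dyadic $Q\subset P$, every $\lambda\ge0$, and every solution of $\cP_\lambda v=0$ in $2Q$,
\begin{equation}\label{allest}
|V|\le\cW_P\av{V}{2,2Q}\quad\text{a.e. in }Q.
\end{equation}
\end{proposition}

\begin{proof}
We first prove the assertion for $\lambda=0$, in any dimension, for an operator $\cP_0$ that itself satisfies $(R_q)$. With $W_S$ from Lemma \ref{one} and a large $N$, set
\[
\cW_P=N\Big(1+\sum_{S\ \mathrm{bad}}W_S^q1_S\Big)^{1/q}.
\]
The bound for $\av{\cW_P}{q,P}$ follows from \eqref{badsum}.

Let $Dv\in\cB(2Q)$. If $S$ is a maximal bad cylinder contained in $Q$, then Lemmas \ref{one} and \ref{chain} give
\[
|Dv|\le W_S\av{Dv}{2,2S}\le NW_S\av{Dv}{2,2Q}\quad\text{a.e. in }S.
\]
If $X\in Q$ lies in no such cylinder, then Lemma \ref{chain} applies to every dyadic $S$ with $X\in S\subset Q$. By Lebesgue's differentiation theorem, $|Dv(X)|\le N\av{Dv}{2,2Q}$ for almost all such $X$. This proves \eqref{allest} in the present case.

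For the general case, apply this result to $\widetilde\cP_0$ and the dyadic cylinder $\widetilde P=P\times(0,2r_P)$, and call the majorant $\widetilde\cW$. The set $Q\times(0,2r_P)$ is partitioned by dyadic cylinders of radius $r_Q$. On each of them, apply the estimate to the functions $z_1,z_2$ in \eqref{agmon}, square, and add. This yields
\[
|V(X)|\le\widetilde\cW(X,y)\av{V}{2,2Q}\quad\text{for a.e. }(X,y)\in Q\times(0,2r_P).
\]
We take $\cW_P(X)$ to be the average of $\widetilde\cW(X,\cdot)$ over $(0,2r_P)$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s6}

In the setting of Proposition \ref{all}, define
\[
\Lambda_Q=1_Q\inf_{P\supset Q}\cW_P,\qquad \cN\phi=\sup_Q\Lambda_Q\,(|\phi|)_Q,
\]
where $P$ and $Q$ are dyadic. The infimum is countable, so \eqref{allest} holds with $\Lambda_Q$ in place of $\cW_P$.

\begin{lemma}\label{max}
The operator $\cN$ is bounded on $L_p(\bR^{d+1})$ for $1<p\le q$, with norm at most $N(d,m,\delta,p,q,K)$. If a weight $w$ satisfies $\cM w\le K_1w$ and $\cN w\le K_1w$, then $w$ controls $\cP$ with a constant $N(d,m,\delta,K_1)$.
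\end{lemma}

\begin{proof}
Let $\phi\in L_p$. For $j\in\bZ$, let $\cA^j$ be the family of maximal dyadic $P$ with $(|\phi|)_P>2^j$. If $2^j<(|\phi|)_Q\le2^{j+1}$, then $Q\subset P$ for some $P\in\cA^j$, and $\Lambda_Q(|\phi|)_Q\le2^{j+1}\cW_P1_P$. Hence
\begin{align*}
\int(\cN\phi)^p\,dX&\le\sum_j2^{(j+1)p}\sum_{P\in\cA^j}\int_P\cW_P^p\,dX\\
&\le N\sum_j2^{jp}|\{\cM\phi>2^j\}|\le N\int|\phi|^p\,dX.
\end{align*}

For the second assertion, let $\cP_\lambda v=0$ in $2Q$, where $Q$ is any cylinder. Let $S$ be a dyadic cylinder that meets $Q$, with $r_Q/16<r_S\le r_Q/8$. Then $4S\subset2Q$. We have $\Lambda_S(w)_S\le K_1w$ and $(w)_{2Q}\le K_1(w)_S$. By \eqref{allest} and \eqref{L1}, a.e. in $S$,
\[
|V|\le\Lambda_S\av{V}{2,2S}\le N\,w\,\frac{(|V|)_{4S}}{(w)_S}\le N\,w\,\frac{(|V|)_{2Q}}{(w)_{2Q}}.
\]
These cylinders $S$ cover $Q$.
\end{proof}

Take $q=q_0$. The reflection $t\to-t$ turns $\cP^*$ into an operator of the same type as $\cP$ and preserves the dyadic grid. So there is a corresponding operator $\cN^*$ for $\cP^*$. We set
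\[
\cL_a\phi=\cN\phi+\cN^*\phi+(\cM|\phi|^2)^{1/2}.
\]
This operator is bounded on $L_q$ for $2<q\le q_0$, with norm at most $N(d,m,\delta,q)$.

\begin{proposition}\label{solve}
Let $w$ be a weight with $\cL_aw\le K_1w$. Then $[w^2]_{A_1}\le K_1^2$, and assertions {\rm(i)--(iii)} of Theorem \ref{thm} hold with constants that also depend on $K_1$.
\end{proposition}

\begin{proof}
The $A_1$ bound is immediate, and (i) follows from Lemma \ref{max}.

\emph{Step 1: estimates without half-time derivatives.} For $\lambda>0$ and $g,f\in L_2$, set
\[
T_\lambda(g,f)=(Du,\sqrt\lambda\,u),\quad\text{where }\cP_\lambda u=-\dv g+\sqrt\lambda f.
\]
The operator $T_\lambda$ has norm at most $\delta^{-1}$ on $L_2$. Its adjoint is defined in the same way from $\cP_\lambda^*$. Let $d\mu=w^2dX$, which is doubling, and put $\cS\phi=w^{-1}T_\lambda(w\phi)$. Then $\cS$ is bounded on $L_2(\mu)$, and $\cS^*\psi=w^{-1}T_\lambda^*(w\psi)$.

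Suppose that $\psi=0$ in $2Q$. Then $V=T^*_\lambda(w\psi)$ comes from a solution of $\cP_\lambda^*v=0$ in $2Q$. By (i) and the bound $(w^2)_{2Q}\le K_1^2(\operatorname{ess\,inf}_{2Q}w)^2$,
\[
\frac{|V|}w\le N\frac{(|V|)_{2Q}}{(w)_{2Q}}\le N\frac{(|V|w)_{2Q}}{(w^2)_{2Q}}\quad\text{a.e. in }Q.
\]
This is \eqref{CZh}. By Lemma \ref{CZ}, $\cS$ is of weak type $(1,1)$ with respect to $\mu$, which proves (iii). The same argument applies to $\cS^*$. By Marcinkiewicz interpolation and duality, both operators are bounded on $L_p(\mu)$ for all $p\in(1,\infty)$. Equivalently, $T_\lambda$ and $T_\lambda^*$ are bounded in the norm of $\bL_p$, uniformly in $\lambda$.

\emph{Step 2: existence.} Let $F\in L_2\cap\bL_p$, and let $u$ be the $L_2$-solution. Let $u_0$ be the $L_2$-solution with the same data and $a=I$. Then
\begin{align*}
\cP_\lambda(u-u_0)&=\dv\big((a-I)Du_0\big),\\
u_t-\Delta u+\lambda u&=D_t^{1/2}h+\dv\big(g+(a-I)Du\big)+f.
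\end{align*}
Lemma \ref{heat} with $\omega=w^{2-p}$ bounds $Du_0$ and $\sqrt\lambda\,u_0$ in $\bL_p$. Step 1, applied to the first equation, then bounds $Du$ and $\sqrt\lambda\,u$. Lemma \ref{heat}, applied to the second equation, bounds $D_t^{1/2}u$. This proves \eqref{mainest}. Since $L_2\cap\bL_p$ is dense in $\bL_p$, a solution satisfying \eqref{mainest} exists for all $F\in\bL_p$.

\emph{Step 3: uniqueness.} Let $u\in\bH_p$ satisfy $\cP_\lambda u=0$ with $\lambda>0$. Given $\varphi\in C_0^\infty$, let $z$ be the $L_2$-solution of $\cP_\lambda^*z=\varphi$. By Step 1, $z,Dz\in\bL_{p'}$. Denote mollification in $(t,x)$ by a superscript $\sigma$. Mollifications are dominated by $\cM$. So they converge in $\bL_p$ and $\bL_{p'}$, and all derivatives of $u^\sigma$ and $z^\sigma$ lie in $\bL_p$ and $\bL_{p'}$, respectively. We may therefore integrate $\partial_t(u^\sigma\cdot z^\sigma)$ over $\bR^{d+1}$ and integrate by parts, which gives
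\[
\int u^\sigma\cdot\varphi^\sigma\,dX=\int Du^\sigma\cdot(a^TDz)^\sigma\,dX-\int(aDu)^\sigma\cdot Dz^\sigma\,dX.
\]
The right-hand side tends to $0$ as $\sigma\to0$. Hence $u=0$.

Finally, if $u\in\bH_p$ solves \eqref{main} with $\lambda=0$ and $f=0$, we add $\lambda u$ to both sides, apply \eqref{mainest}, and let $\lambda\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $N_3=N_3(d,m,\delta)$ bound the norm of $\cL_a$ on $L_{q_0}$, and set
\begin{equation}\label{RdF}
w=\sum_{j=0}^\infty(2N_3)^{-j}\cL_a^j|\phi|.
\end{equation}
Then $w\ge|\phi|$ and $\|w\|_{L_{q_0}}\le2\|\phi\|_{L_{q_0}}$. Also $w>0$, because $\cM|\phi|^2>0$. The operator $\cL_a$ is positively homogeneous and countably subadditive, so $\cL_aw\le2N_3w$. The theorem follows from Proposition \ref{solve}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lusin}]
Take $\phi=1_\cD$ in Theorem \ref{thm}, and let $\cG=\{X\in\cD:w(X)\le2\gamma^{-1/q_0}\}$. By Chebyshev's inequality, $|\cD\setminus\cG|\le\gamma|\cD|$. Since $w\ge1$ on $\cD$ and $w\le2\gamma^{-1/q_0}$ on $\cG$, both estimates follow from \eqref{mainest}.
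\end{proof}

\section{Proof of Theorem \ref{char}}\label{s7}

In this section the constants may also depend on $q$ and on the constants in the hypothesis. Step 2 of the proof of Proposition \ref{solve}, with $\omega=1$, shows that (a) is equivalent to the boundedness of $T_\lambda$ on $L_q$, uniformly in $\lambda>0$. The case $q<2$ thus follows from the case $q>2$ by duality. Let $q>2$.

\emph{Proof that {\rm(b)} implies {\rm(a)}.} By the reverse H\"older inequality for the $A_1$ weight $w^q$, there is $q_1>q$ such that $\av{w}{q_1,Q}\le N(w)_{2Q}$ for all cylinders. Hence \eqref{control} gives
\[
\av{T_\lambda G}{q_1,Q}\le N\av{T_\lambda G}{2,2Q}\quad\text{whenever }G\in L_2\text{ vanishes in }2Q.
\]
By a theorem of Shen \cite{Shen}, an $L_2$-bounded operator with this property is bounded on $L_p$ for $2<p<q_1$, with a norm controlled by the constants involved. See \cite{AM} for spaces of homogeneous type, which include the parabolic metric.

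\emph{Proof that {\rm(a)} implies {\rm(b)}.} We first establish a local estimate. Let $2\le p\le p_1\le q$ with $1/p-1/p_1<1/(d+2)$, and let $1\le r<\rho\le2$. We claim that a solution of $\cP_0v=f$ in $Q_\rho$ satisfies
\begin{equation}\label{local}
\big\||v|+|Dv|\big\|_{L_{p_1}(Q_r)}\le N\big\||v|+|Dv|+|f|\big\|_{L_p(Q_\rho)},
\end{equation}
where $N$ also depends on $p,p_1,r,\rho$.

Let $\Gamma$ be the fundamental solution of $\partial_t-\Delta+1$. Since $\Gamma,D\Gamma\in L_s$ for $1\le s<(d+2)/(d+1)$, convolution with either of them maps $L_p$ to $L_{p_1}$. For $\eta\in C_0^\infty(Q_\rho)$,
\begin{gather*}
\cP_1(\eta v)=-\dv\big(a(v\otimes D\eta)\big)+f_\eta,\\
f_\eta=\eta f+(\eta+\eta_t)v-(aDv)D\eta.
\end{gather*}
Thus $(\partial_t-\Delta+1)(\eta v)=\dv G+f_\eta$ with $G,f_\eta\in L_p$, which bounds $\eta v$ in $L_{p_1}$. Choose $\eta$ and a second cutoff function $\zeta$ so that $\zeta=1$ on $Q_r$ and $\eta=1$ on the support of $\zeta$. The function $v_0=\Gamma*f_\zeta$ has $v_0,Dv_0\in L_2\cap L_{p_1}$, and
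\[
\cP_1(\zeta v-v_0)=\dv\big((a-I)Dv_0-a(v\otimes D\zeta)\big).
\]
The operator $T_1$ is bounded on $L_{p_1}$ by interpolation, so \eqref{local} follows.

Next we show that $\widetilde\cP_0$ satisfies $(R_q)$. Condition (a) is invariant under translations and parabolic dilations of the coefficients. It therefore suffices to consider a solution of $\widetilde\cP_0z=0$ in $Q_2\times(-2,2)$ with zero mean and $\|D_{x,y}z\|_{L_2}=1$. The coefficients do not depend on $y$. By \eqref{poin}, and by \eqref{cacc} applied to difference quotients, the functions $z_j=\partial_y^jz$ and $D_xz_j$ are bounded in $L_2(Q_{3/2}\times(-\frac32,\frac32))$ by constants $N(j)$. By the Sobolev embedding in $y$, the functions $z_j(\cdot,y)$ and $D_xz_j(\cdot,y)$ are then bounded in $L_2(Q_{3/2})$, uniformly for $|y|<1$. Moreover,
\[
\cP_0z_j(\cdot,y)=z_{j+2}(\cdot,y).
\]
Finitely many applications of \eqref{local} bound $z_j(\cdot,y)$ and $D_xz_j(\cdot,y)$ in $L_q(Q_1)$. The cases $j=0,1$ give $(R_q)$.

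By Gehring's lemma, $\widetilde\cP_0$ satisfies $(R_{q_1})$ for some $q_1>q$. Construct $\cN$ with this exponent. Then $\phi\mapsto\cN\phi+(\cM|\phi|^q)^{1/q}$ is bounded on $L_{q_1}$. Iterating this operator as in \eqref{RdF} produces a weight with $w^q\in A_1$ and $\cN w\le Nw$. By Lemma \ref{max}, $w$ controls $\cP$. \qed

\section{Proof of Theorem \ref{dom}}\label{s8}

First let $\Omega$ be an epigraph $\{x_1>\psi(x_2,\dots,x_d)\}$ in some orthonormal coordinates, with $\psi$ Lipschitz. The change of variables $x_1\to x_1-\psi$ is bi-Lipschitz, preserves measure, and commutes with $D_t^{1/2}$. It transforms either boundary value problem into the same problem on a half space, with an ellipticity constant that depends only on $\delta$ and the Lipschitz constant. Here we use that test functions which are only Lipschitz in $x$ are admissible in \eqref{weak}, by mollification.

Reflect the new coefficients across $\{x_1=0\}$ to obtain $\hat a$ on $\bR^{d+1}$, changing the sign of the entries that couple $D_1$ with the other derivatives. Odd extension identifies solutions of the Dirichlet problem with odd solutions in $\bR^{d+1}$. Even extension does the same for the conormal problem. The data $h,f,g_2,\dots,g_d$ are extended with the parity of $u$, and $g_1$ with the opposite parity.

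For a function $\phi$ on $\cQ$, let $\hat\phi$ be its even extension in the flattened coordinates. Define $\cL_\Omega\phi$ on $\cQ$ by
\[
\widehat{\cL_\Omega\phi}(t,x)=\cL_{\hat a}\hat\phi(t,x_1,x_2,\dots,x_d)+\cL_{\hat a}\hat\phi(t,-x_1,x_2,\dots,x_d).
\]
If $\cL_\Omega w\le K_1w$, then $\cL_{\hat a}\hat w\le K_1\hat w$, and Proposition \ref{solve} applies. By uniqueness, the solution in $\bR^{d+1}$ inherits the symmetry of the data. Hence both problems are uniquely solvable in $\bH_p(\cQ)$ for all $p$ and all $\lambda>0$, with the required estimate.

Now let $\Omega$ be a bounded Lipschitz domain. Choose finitely many $\zeta_i\in C_0^\infty(\bR^d)$ with $\sum_i\zeta_i=1$ near $\overline\Omega$, and Lipschitz epigraphs $\Omega_i$ that coincide with $\Omega$ near the support of $\zeta_i$. For an interior cutoff function, $\Omega_i$ is a half space containing $\Omega$. Put $\cQ_i=\bR\times\Omega_i$. The operator
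\[
\phi\mapsto\sum_i1_{\cQ_i}\cL_{\Omega_i}(\phi|_{\cQ_i})
\]
is bounded on $L_q(\bR^{d+1})$ for some $q>2$. Iterate it as in \eqref{RdF}, starting from a positive $\phi\in L_q$. We obtain one weight $w$ with $\cL_{\Omega_i}w\le Nw$ in $\cQ_i$ for every $i$, where $N=N(d,m,\delta,\Omega)$.

Suppose that $u$ solves \eqref{main} in $\cQ$ or in $\cQ_i$. Then $\zeta_iu$ solves
\begin{equation}\label{comm}
\cP_\lambda(\zeta_iu)=D_t^{1/2}(\zeta_ih)+\dv\big(\zeta_ig-a(u\otimes D\zeta_i)\big)+\zeta_if-(aDu+g)D\zeta_i
\end{equation}
in both domains, with the same boundary condition. For a solution $u\in\bH_p(\cQ)$, the estimates in the $\cQ_i$ therefore give
\[
\|U\|_{\bL_p(\cQ)}\le N\|F\|_{\bL_p(\cQ)}+N\lambda^{-1/2}\big(\|U\|_{\bL_p(\cQ)}+\|F\|_{\bL_p(\cQ)}\big).
\]
For large $\lambda$, this proves the estimate and uniqueness.

For existence, extend $F\in\bL_p(\cQ)$ by zero, and let $u_i$ be the solution in $\cQ_i$ with these data. By \eqref{comm}, $\sum_i\zeta_iu_i$ solves the problem in $\cQ$ with data $F+\cR F$, where $\cR$ is a linear operator on $\bL_p(\cQ)$ of norm at most $N\lambda^{-1/2}$. For large $\lambda$ the operator $I+\cR$ is invertible, so every $F$ is attained. \qed

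\end{document}
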